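# Photon trapping in the Zipoy-Voorhees spacetime: uniqueness and the onset of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon regions of non-separable spacetimes are usually constructed by numerical shooting, which cannot show that all trapped rays have been found. We treat this problem analytically for the Zipoy-Voorhees metrics with any deformation parameter $\delta>1/2$, including the Curzon-Chazy limit. We prove that the generalized photon region exists and contains exactly one orbit for each admissible impact parameter, and that its non-equatorial orbits are hyperbolic. For $\delta\le2$ there are no other trapped rays. For every $\delta>2$ there are uncountably many others, which repeatedly approach the singularity without touching it. They include infinitely many closed rays, carry positive topological entropy, and break the meridional section of the shadow into infinitely many pieces. Thus $\delta=2$ is the exact threshold of chaotic photon trapping in this family.

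## 1. Introduction

The optical appearance of a compact object is governed by the light rays that neither escape nor fall in. In the Kerr metric these are the spherical photon orbits [1]. Separability makes it possible to find all of them [2] and to prove that they form a normally hyperbolic set, which survives small perturbations [3]. Without separability one looks for fundamental, or spheroidal, photon orbits [4], mostly by numerical means. Chaotic trapping may then occur, as is known for binary black holes [5] and deformed rotating metrics [6].

A standard non-separable example is the Zipoy-Voorhees (ZV) vacuum solution [7] of mass $M=m\delta$. It reduces to Schwarzschild at $\delta=1$ and to Curzon-Chazy at $\delta=\infty$. Gal'tsov and Kobialko [8] constructed its generalized photon region numerically and by series expansions (see also [9]). This is a family of surfaces labelled by the impact parameter $\rho=L/E$. It joins the circular equatorial orbit, with $\rho=\rho_{\max}$, to a closed surface with $\rho=0$. They found the latter to be a transversely trapping surface (TTS) [10] for $\delta>1$ and an anti-TTS for $\delta<1$, meaning that tangent photons cannot move outward or inward, respectively. All solutions with $\delta>1/2$ were assigned to one Kerr-like optical type.

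The ZV shadow has also been studied by ray tracing [11], and chaos has been seen numerically for timelike geodesics [12]. An additional meromorphic integral is excluded for $\delta=2$ [13]. To our knowledge, the photon region has not been proved to exist beyond the perturbative range, and it has not been decided whether it contains all trapped rays.

We call a ray *trapped* if it stays, in both time directions, in a compact spatial subset of $r>2m$. We call it *exterior* if $r\ge M+m$ along it. We prove the following statements.

**(A)** *Let $1/2<\delta\le\infty$. The only exterior trapped ray with $|\rho|\ge\rho_{\max}$ is the circular equatorial orbit. For each $|\rho|<\rho_{\max}$ there is exactly one, up to axial rotations and time translations. Its $(r,\theta)$ motion is periodic and hyperbolic, depends analytically on $\rho$, and follows an equatorially symmetric graph $r=f_\rho(\theta)$. The surface $r=f_0(\theta)$ is a TTS for $\delta>1$ and an anti-TTS for $\delta<1$. If $\delta\le2$, every trapped ray is exterior.*

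**(B)** *Let $2<\delta\le\infty$, and let $(N_i)_{i\in\mathbb Z}$ be any bounded sequence of positive integers with $N_i\ne N_{i+1}$. There is a trapped ray with $\rho=0$ which enters $r<M+m$ infinitely often and crosses the axis exactly $N_i$ times during its $i$-th stay outside. Periodic sequences are realized by spatially closed rays. For every sufficiently small $|\rho|$, the flow of rays has a compact invariant set of positive topological entropy.*

The proof of (A) borrows the monotonicity argument for planar periodic systems from [14]. The proof of (B) uses the fixed point theorem of [15] and two ideas from celestial mechanics [16]: spiralling near an unstable orbit, and continuation through collisions by reflection. The directional structure of the singularity at large $\delta$ was described in [17].

The paper is organized as follows. In Sections 2 and 3 we reduce the geodesic equations to a planar periodic system. Sections 4 and 5 establish its monotonicity, and Section 6 proves (A). Section 7 describes the passage near the singularity, Section 8 proves (B), and Section 9 applies it to the shadow.

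## 2. Zipoy-Voorhees geodesics

Starting from the Erez-Rosen coordinates, put
$$x=\frac rm-1=\cosh u,\quad \lambda=\sinh u,\quad y=\cos\theta,\quad s=\sin\theta,\quad D=x^2-y^2 .$$
Light rays are the geodesics of the optical metric
$$C\left[e^{2q}(du^2+d\theta^2)+s^2d\phi^2\right],\quad C=m^2\frac{(x+1)^{2\delta+1}}{(x-1)^{2\delta-1}},\quad e^{2q}=\Big(\frac{\lambda^2}{D}\Big)^{\delta^2-1}. \tag{2.1}$$
We use the abbreviations
$$h=\frac\delta x,\quad T=\frac x\lambda,\quad k=\frac{\delta^2-1}{D},\quad \kappa=\frac{\delta^2-1}{x\lambda},\quad c=\frac{C_u}{2C}=\frac{x-2\delta}{\lambda},\quad \nu=cT .$$
Then $c_u=1-\nu$, $q_u=kTs^2$ and $q_\theta=-ksy$. The function $C$ attains its minimum $\rho_{\max}^2$ at $x=2\delta$.

With $h$ as the radial variable and $M$ fixed, the equations below are analytic in $\delta^{-2}$. The Curzon-Chazy case is therefore included, with $h=M/r$, $du=dr/r$, $T=1$, $1/\lambda=0$, $k=\kappa=h^2$ and $c=1-2h$.

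Let $e^qP$ and $e^q\Pi$ be the momenta conjugate to $u$ and $\theta$ at unit energy, so that $P^2+\Pi^2+\rho^2/s^2=C$. With a parameter $\tau$ such that $u'=P$ and $\theta'=\Pi$, Hamilton's equations read
$$P'=cC+\Pi(q_u\Pi-q_\theta P),\qquad \Pi'=\rho^2y/s^3-P(q_u\Pi-q_\theta P). \tag{2.2}$$
Where $J=\sqrt{C-P^2}$ is nonzero, set $p=P/J$, $v=-s\Pi/J$ and $j=\sqrt{1+p^2}$. With a dot denoting $d/d\ell=J^{-1}d/d\tau$, we obtain
$$\dot u=p,\qquad \dot p=j^2F,\qquad \dot y=v,\qquad \dot v=-y-kpB(Tv-yp), \tag{2.3}$$
where
$$F=c+\Gamma,\quad \Gamma=kv(Tv-yp),\quad A=y^2+v^2,\quad B=1-A=\frac{\rho^2j^2}{C}. \tag{2.4}$$
In particular $\dot A=-2Bp\Gamma$. The invariant set $A=0$ consists of the equatorial rays.

For $A>0$ we introduce a phase $\chi$ by $y=\sqrt A\,S$ and $v=\sqrt A\,Z$, where $S=\sin\chi$ and $Z=\cos\chi$. With $g=TZ-pS$ we have
$$\Gamma=kAZg,\qquad \dot\chi=1+\Omega,\qquad \Omega=kBpSg .$$
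For fixed $\rho$, Eq. (2.4) expresses $A$ and $B$ through $(u,p)$. As long as $1+\Omega>0$, the motion is described by the planar system
$$\frac{du}{d\chi}=\frac{p}{1+\Omega},\qquad \frac{dp}{d\chi}=\frac{j^2F}{1+\Omega}, \tag{2.5}$$
which has period $\pi$ in $\chi$.

Finally, $x\lambda Zg=(xZ)^2-p(xZ)(\lambda S)$ and $D=x^2-AS^2\ge(xZ)^2+(\lambda S)^2$. The eigenvalues of this quadratic form give
$$\Gamma=\kappa A\vartheta,\qquad -\frac{p^2}{4}\le\frac{1-j}{2}\le\vartheta\le\frac{1+j}{2}\le1+\frac{p^2}{4}. \tag{2.6}$$

## 3. Spherical barriers

At $p=0$, Eq. (2.6) shows that $F$ lies between $c$ and
$$c+\kappa=\frac{(x-\delta)^2-1}{x\lambda}. \tag{3.1}$$
The closure of a trapped ray in phase space is compact and invariant. On it, $F\ge0$ where $x$ is minimal and $F\le0$ where $x$ is maximal. If $\delta\le2$, or if the ray is exterior, then $x>\delta-1$, and hence
$$\min(2\delta,\delta+1)\le x\le\max(2\delta,\delta+1). \tag{3.2}$$
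This proves the last assertion of (A). Until the end of Section 6, all trapped rays are understood to be exterior.

For $\delta>1$, *a ray tangent to the sphere $x=\delta$ has a strict local maximum of $x$ there.* For finite $\delta$ this follows from (3.1). For $\delta=\infty$ we have $F=v^2-1<0$ at the contact, unless $\rho=0$ and $y=0$. In that exceptional case $F=(1-h)^2-h^2(y^2+pyv)=-\ell^2+O(\ell^4)$, with the same conclusion. For $\delta=\infty$, (3.2) therefore becomes $1/2\le h<1$.

The slope $p$ is bounded in a similar way. Suppose that a function $p_0(u)>0$ satisfies, in the zone (3.2),
$$j^2F<p_0\,\partial_up_0\quad\text{whenever } p=p_0 . \tag{3.3}$$
A ray with $P>p_0J$ then obeys the same inequality at all earlier times, so it leaves the zone in the past. Time reversal treats $P<-p_0J$. Thus trapped rays have $J>0$ and $|p|\le p_0$.

The off-diagonal entries of the Jacobian of (2.5) have the signs of
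$$E_1=1+\Omega-p\,\Omega_p,\qquad E_2=F_u(1+\Omega)-F\Omega_u ,$$
where the derivatives are taken at fixed $\chi$ and $\rho$. Using $B_u=-2cB$, $B_p=2pB/j^2$ and $g_u=-Z/\lambda^2$, we find
$$E_1=1+kBp^2S^2-\frac{2p^2}{j^2}\Big(1-\frac{BS^2}{D}\Big)\Omega, \tag{3.4}$$
$$E_2=(1-\nu)(1+\Omega)+\Gamma_u+2cH\Omega+\frac{ckBpSZ}{\lambda^2}, \tag{3.5}$$
where
$$\Gamma_u=-\frac{kAZ^2}{\lambda^2}-\frac{2x\lambda}{D}(A-\nu B)\,kZg,\qquad H=\frac{x\lambda}{D}+c\Big(1-\frac{BS^2}{D}\Big)+kZg. \tag{3.6}$$

The next two sections establish the following property.

**(M)** *For each $\rho$, the trapped rays lie in a set $\mathcal Z$ of the $(u,p)$ plane which meets every horizontal and every vertical line in an interval. On $\mathcal Z$ the quantities $1+\Omega$, $E_1$ and $E_2$ are positive for all $\chi$.*

## 4. The case $\delta\ge1$

Put $n=1-h$. In the zone (3.2) we have $0<n\le1/2$ and $1/x\le n$. Consequently
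$$T^2\le\frac1{1-n^2}\le\frac43,\quad \lambda^{-2}\le\frac{n^2}{1-n^2}\le\frac13,\quad 0\le k,\kappa\le\frac{\delta^2-1}{\lambda^2}\le h^2 .$$
Also $c+\kappa=T(n^2-x^{-2})\le n^2$.

Take $p_0=\sqrt2\,n$. At $p=p_0$, Eq. (2.6) gives $F\le n^2(1+h^2/2)$, while $p_0\partial_up_0=2nh/T\ge\sqrt3\,nh$. Condition (3.3) holds because
$$(1+2n^2)\Big(\frac nh+\frac{nh}2\Big)\le\frac32\cdot\frac98<\sqrt3 .$$
We define $\mathcal Z$ by (3.2), $|p|\le\sqrt2\,n$ and $A\ge0$. Its sections are intervals, since $n$ and $C$ are monotone in $u$.

On $\mathcal Z$ we have $\nu=-T^2(1-2n)$, so $1-\nu\ge2h$. We also have $1/T\le x\lambda/D\le T$ and
$$-\frac{n^2}{2}\le TZg\le T^2+\frac{n^2}2,\qquad |\nu|\Big(T^2+\frac{n^2}2\Big)\le\frac{(1-2n)(1+n^2/2)}{(1-n^2)^2}\le h. \tag{4.1}$$
The last inequality follows from $(1-n^2)^2\ge1-2n^2$ and $1-\frac52n+3n^2>0$. In particular $|c|\le|\nu|\le h$.

Substitution in (3.6) gives
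$$-\Gamma_u\le Ah^2(2+n^2+3\lambda^{-2})+2Bh^3\le A\Big(2h-\frac34hn\Big)+2Bh^3, \tag{4.2}$$
where we used $hn+3n/(1+n)\le5/4$. Next, $TH\ge1-h-n^2/2>0$ and $|c|H\le h+h^3$. Hence $|2h+2cH|\le2h$. The remaining terms obey
$$|\Omega|\le Bh^2n\Big(\sqrt{2/3}+2n\Big)\le Bhn\le\frac14,\qquad \frac{|ckBpSZ|}{\lambda^2}\le\frac14Bhn .$$
Collecting these bounds and using $A+B=1$, we get
$$E_2\ge\frac34Ahn+B\Big(2h-2h^3-2h^2n-\frac14hn\Big)=\Big(\frac34A+\frac74B\Big)hn>0 .$$
Finally, $p^2\le1/2$ gives $E_1\ge1-\frac23\cdot\frac14>0$. This proves (M) for $1\le\delta\le\infty$.

## 5. The case $\delta<1$

Put $\epsilon=1-\delta^2<3/4$. In the zone (3.2) we have $1<x<2$ and $0\le\nu<x/(x+1)$.

Take $p_0=\sqrt{2/3}\,\lambda$. At $p=p_0$, Eq. (2.6) gives $F\le(\lambda/x)(\nu+1/8)$. Condition (3.3) then follows from $2x^3+9x+1\le14x^2$, which holds on $[1,2]$. In particular $j\le x$ on trapped rays.

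We also need a lower bound on $A$. The function $W=\epsilon A-\nu\lambda^2$ satisfies
$$\dot W=-2p\,[\epsilon B\Gamma+(x-\delta)\lambda].$$
Where $W\le0$, Eq. (2.6) gives $-2\Gamma\le(x-2\delta)(1+x)/\lambda<\lambda$, so the bracket is positive. At a negative minimum of $W$ on the closure of a trapped ray we would thus have $p=0$ and $F\ge-W/(x\lambda)>0$. This gives $\ddot W<0$, which is impossible.

We therefore define $\mathcal Z$ by (3.2) and
$$p^2\le\tfrac23\lambda^2,\qquad \epsilon A\ge\nu\lambda^2 . \tag{5.1}$$
Its sections are intervals, since $B$ decreases with $u$ and $W_u=2\epsilon cB-2(x-\delta)\lambda<0$ for $B\le1$. On $\mathcal Z$ we have $\nu\le3/5$. This follows from $\nu<x/(x+1)$ when $x\le3/2$, and from $\nu\lambda^2\le\epsilon$ otherwise.

Since $D=Z^2+BS^2+\lambda^2$, the weights
$$w_1=Z^2/D,\qquad w_2=BS^2/D,\qquad w_3=\lambda^2/D$$
sum to one, and $w_1+w_2\le x^{-2}$. Write $\Omega=-X+\epsilon p^2w_2$ with $X=\epsilon BpTSZ/D$. By (5.1), $\epsilon B\le1-(x-\delta)^2$, so
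$$\epsilon^2x^2B\le x^2(1-\delta^2)\big(1-(x-\delta)^2\big)\le x^2(1-x^2/4)^2\le\tfrac{16}{27}.$$
It follows that
$$|X|\le0.63\sqrt{w_1w_2}, \tag{5.2}$$
and in particular $1+\Omega>0$.

To estimate $E_1$, note that $\epsilon\lambda^2\le1-(\delta^2+\delta-1)^2\le1$. Hence $\epsilon p^2\le2/3$ and $\epsilon p^2w_2\le\frac23\epsilon/(1+\epsilon)\le2/7$. Also $(1-w_2)\Omega\le0.315+1/6<1/2$ and $2p^2/j^2\le4/3$. Therefore $E_1\ge1-\frac27-\frac23>0$.

For $E_2$, put $Y=Zg/(TD)$ and $G=1-\nu+2\nu w_3+2c^2(1-w_2)$. Equations (3.5) and (3.6) become
$$E_2=1-\nu+\Gamma_u+\Omega(G-2\epsilon\nu Y)-\frac{\nu X}{x^2},\qquad \Gamma_u=\frac{\epsilon Aw_1}{\lambda^2}+\frac{2\epsilon(A-\nu B)x^2}{D}\,Y. \tag{5.3}$$
By (5.1), the first term of $\Gamma_u$ is at least $\nu w_1$, and $-\lambda^4/(6x^2D)\le Y\le w_1+w_3/2$. If $A<\nu B$, then $\lambda^2<\epsilon B$, and $D\ge\lambda^2+B$ gives
$$\frac{2\epsilon(\nu B-A)x^2}{D}\le2\nu x^2\,\frac{\epsilon B-\lambda^2}{\lambda^2+B}\le2\nu(\epsilon-\lambda^2),\qquad w_3<\frac37. \tag{5.4}$$

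Suppose first that $pSZ>0$. Then $X\ge0$, $Y\le w_1$ and $\Omega Y\le0$. For either sign of $A-\nu B$,
$$\Gamma_u\ge(\nu-\mu)w_1-\tfrac14w_3^2,\qquad \mu=2\nu\max(\epsilon-\lambda^2,0).$$
Moreover $G+\nu/x^2\le1+\nu(2\nu-1)\lambda^2/x^2+2\nu w_3\le1.09+1.2\,w_3$. Using $\Omega G\ge-XG$ and (5.2), we obtain
$$E_2\ge\Big[(1-\mu)w_1+(1-\nu)w_2-0.69\sqrt{w_1w_2}\Big]+w_3\Big[\tfrac25-\tfrac14w_3-0.38(1-w_3)\Big].$$
The second bracket is positive. The first is nonnegative because $4(1-\nu)(1-\mu)\ge1/2>0.69^2$. This inequality is clear if $\mu=0$. Otherwise $\lambda^2<3/4$ and $\nu\le\frac12+\frac18\lambda^2$, so the product is at least $(2-\frac12\lambda^2)(\frac14+\frac{13}{16}\lambda^2)\ge\frac12$.

Suppose now that $pSZ\le0$. Then $Y\ge0$, $\Omega=|X|+\epsilon p^2w_2$, and
$$G-2\epsilon\nu Y\ge1-\nu-\frac{3\nu}{2x^2}\ge\frac{2x-3}{2x(x+1)} .$$
The total coefficient of $|X|$ in (5.3) is at least $1-3\nu/2>0$. Since $\epsilon p^2w_2\le\lambda^2/(2x^2)$, the other part of $\Omega$ contributes at least $-\max_{x\ge1}(x-1)(3-2x)/4=-1/32$.

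If $A\ge\nu B$, then $\Gamma_u\ge0$. Otherwise (5.4) gives $\Gamma_u\ge-\nu(\frac12w_1+\frac34w_3)\ge-\frac{17}{28}\nu$. Thus
$$E_2\ge1-\tfrac{45}{28}\nu-\tfrac1{32}\ge\tfrac1{28}-\tfrac1{32}>0 .$$
This proves (M) for $1/2<\delta<1$.

## 6. Generalized photon region

Let $|\rho|<\rho_{\max}$. An equatorial trapped ray has $F=c$, so it is the circle $x=2\delta$ with $|\rho|=\rho_{\max}$. The rays under consideration therefore have $A>0$ and solve (2.5) for all $\chi$.

Consider first a trapped solution of period $\pi$. By (M) its variational equation has positive off-diagonal coefficients, so its monodromy matrix has positive entries. The map from $\chi=0$ to $\chi=\pi$ connects successive crossings of the equator and preserves the symplectic form $du\wedge d(e^qP)$. The determinant is therefore one. By the Perron theorem the multipliers are positive and different from one, so the solution is hyperbolic. The components of its unstable eigenvector have equal signs, and those of its stable eigenvector have opposite signs.

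Now let $(\delta^{-2},|\rho|/\rho_{\max})$ vary in the connected set $[0,4)\times[0,1)$. By the implicit function theorem, each such solution continues uniquely and analytically to nearby parameters. The conditions $A>0$ and $h<1$ are open, so the continuation is again an exterior trapped ray. Conversely, the bounds on $(h,p)$ give compactness, and a limit of such solutions is again one of them. Their number is therefore finite and locally constant. At $\delta=1$, Eq. (3.2) leaves only $x=2$, $p=0$. Hence there is always exactly one trapped solution $z_0(\chi)$ of period $\pi$.

Next take two different trapped solutions with the same $\rho$, and let $(\Delta u,\Delta p)$ be their difference at equal $\chi$. When $\Delta u\,\Delta p=0$, the two points are joined by a vertical or horizontal segment in $\mathcal Z$. Property (M) then gives $d(\Delta u\,\Delta p)/d\chi>0$. Thus *the product $\Delta u\,\Delta p$ vanishes at most once, and can only pass from negative to positive values.*

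Suppose that a trapped solution $z(\chi)$ differs from $z_0$, and apply this statement to $z(\chi)$ and $z(\chi+\pi)$. Both components of the sequence $z(i\pi)$ are eventually monotone as $i\to\pm\infty$. They converge to fixed points of the period map, so $z$ approaches $z_0$ in both directions. The difference $z-z_0$ is then asymptotic to the unstable direction in the past and to the stable direction in the future. Its product $\Delta u\,\Delta p$ passes from positive to negative values, a contradiction. Hence $z_0$ is the only trapped solution.

System (2.5) is invariant under $(\chi,p)\to(-\chi,-p)$. By uniqueness, $u$ and $A$ are even and $\pi$-periodic in $\chi$, and $p=0$ at $\chi=0,\pi/2$. Since $\dot y=\sqrt A\cos\chi$, the ray moves back and forth along a symmetric graph $r=f_\rho(\theta)$. The ends of this graph lie on the turning curve $Cs^2=\rho^2$. These graphs form the generalized photon region of [8].

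For $\rho=0$ the graph generates a closed surface whose meridians are optical geodesics. It is a TTS or an anti-TTS according as the outward normal derivative of $\ln(\sqrt C\,s)$ is nonpositive or nonnegative. For $0<\chi<\pi/2$ this derivative has the sign of $\Phi=cv+py$. Substituting $p=(\Phi-cv)/y$ in (2.3), we find
$$\dot\Phi=\beta(\chi)\Phi+\frac{v^2}{y}\Big[-c(1+c_u-c^2)+k(T+c)(y^2+c^2v^2)\Big],$$
where $\beta$ is continuous on $(0,\pi/2]$. In $\mathcal Z$ we have $c_u>0$, $|c|\le1$ and $T+c>0$, so the bracket has the sign of $\delta-1$. Since $\Phi(\pi/2)=0$, the function $\Phi$ has the sign of $1-\delta$, as claimed.

It remains to consider $|\rho|\ge\rho_{\max}$. Suppose that $x\not\equiv2\delta$ on a trapped ray, so that $\delta\neq1$. At the point of its closure farthest from $x=2\delta$ we have $p=0$, $A>0$ and $(\delta-1)(c+\kappa A)\ge0$. Along the line $p=0$, the $u$-derivative of $c+\kappa A$ equals $E_2$ at $\chi=0$.

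Moving along this line towards $x=2\delta$, we therefore stay in $\mathcal Z$ and strictly increase $(\delta-1)(c+\kappa A)$ until $A$ vanishes. This happens no later than at $x=2\delta$. But there the expression equals $(\delta-1)c\le0$, a contradiction. Thus $x\equiv2\delta$, which forces $A=0$ and $|\rho|=\rho_{\max}$. The proof of (A) is complete.

## 7. The inner region

From now on $\delta>2$. Until the end of Section 8 we take $\rho=0$, so the rays lie in a meridian plane. Let $\mathcal S$ be the circle $x=\delta$. We introduce the bipolar coordinates
$$\xi=\delta\,\mathrm{artanh}\frac yx,\qquad \eta=\delta\arctan\frac s\lambda ,$$
which become $\xi=hy$ and $\eta=hs$ at $\delta=\infty$. The axis is $\eta=0$, and the singularity is approached as $\eta\to\eta_*=\pi\delta/2$.

Since $\xi-i\eta=\delta\ln\coth\frac{u+i\theta}2$, the optical metric takes the form $\mathcal N^2(d\xi^2+d\eta^2)$, with $\mathcal N\propto\lambda\sqrt C\cos^{\delta^2-2}(\eta/\delta)$. Put $R=1/h$ and $\Lambda=\delta\tan(\eta/\delta)$. Using $\partial_\xi x=-y\lambda^2/\delta$ and $\partial_\eta x=-xs\lambda/\delta$, we find
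$$a\equiv\partial_\xi\ln\mathcal N=2y(1-R),\qquad b\equiv-\partial_\eta\ln\mathcal N=\big[b_0+2(R-\tfrac12)^2\big]\Lambda, \tag{7.1}$$
where $b_0=\frac12-2\delta^{-2}$. This constant is positive exactly when $\delta>2$.

Let $l$ be the Euclidean arclength in the $(\xi,\eta)$ plane, and let $\psi$ be the angle between the ray and the $\eta$ direction. Then
$$\frac{d\eta}{dl}=\cos\psi,\qquad \frac{d\xi}{dl}=\sin\psi,\qquad \frac{d\psi}{dl}=a\cos\psi+b\sin\psi. \tag{7.2}$$
We need four elementary facts.

1. For $\eta>0$ we have $b>0$, so every critical point of $\eta$ along a ray is a strict maximum.

2. Let $\xi_*$ be the value of $\xi$ at the north pole of $\mathcal S$. The region $|\xi|>\xi_*$ lies inside $\mathcal S$ and contains the inner part of the axis. Inside $\mathcal S$, the derivative $d(\mathcal N\sin\psi)/dl=\mathcal Na$ has the sign of $\xi$. A ray entering $|\xi|>\xi_*$ therefore never leaves it. We call such a ray *captured*.

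3. Let $\eta_{\mathcal S}$ be the maximum of $\eta$ on $\mathcal S$. At a critical point of $x$ we have $F=T(1-2h+ks^2)$, and $ks^2=(\delta^2-1)\sin^2(\eta/\delta)\le1$ for $0\le\eta\le\eta_{\mathcal S}$. Together with Section 3, this shows that all critical points of $x$ with $x\le\delta$ in that strip are strict maxima.

4. Arcs of rays inside $\mathcal S$ with both ends on $\mathcal S$ cannot be arbitrarily short. For finite $\delta$, Eq. (3.1) excludes minima of $x$ near $\mathcal S$. For $\delta=\infty$, let the lowest point of the arc have $h=1+d$ with $d$ small. Then $F\le d^2+p^2$ by (2.6). Within $|\ell|\le1$ of that point $u$ gains only $O(d^2)$, which is not enough to reach $\mathcal S$.

We say that a ray *collides* if $\eta\to\eta_*$ along it while $|\xi|\le\xi_*$. We continue such a ray by letting it retrace its path. We now show that *with this convention the outgoing ray depends continuously on the incoming one.*

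We have $R\le1/(\delta\sin(\eta/\delta))\le\pi/(2\eta)$, $|y|\le R|\xi|$, $|\partial_\xi R|\le R^2$ and $\partial_\xi y=s^2R$. Hence, for $|\xi|\le\xi_*+1$ and $\eta$ close to $\eta_*$,
$$|a|+|\partial_\xi a|+|\partial_\xi b|/b\le K/\eta,\qquad b_0\Lambda\le b\le\Lambda,$$
with some constant $K$. The integral of $\Lambda$ diverges at $\eta_*$, and that of $1/(\eta\Lambda)$ converges.

On an ascending piece of a ray in the layer $\eta\ge\eta_1$, Eq. (7.2) gives $d|\psi|/dl\ge b_0\Lambda|\sin\psi|-(K/\eta)\cos\psi$. Dividing by $b_0\Lambda$ and integrating by parts, we get
$$\int|d\xi|\le\frac{\pi}{2b_0\Lambda(\eta_1)}+\frac K{b_0}\int_{\eta_1}^{\eta_*}\frac{d\eta}{\eta\Lambda}. \tag{7.3}$$
The right side tends to zero as $\eta_1\to\eta_*$. The same bound holds on descending pieces. In particular, $\xi$ has a limit on a colliding ray.

This limit determines the ray. Indeed, $\sigma=\tan\psi$ obeys $d\sigma/d\eta=(1+\sigma^2)(a+b\sigma)$. It blows up before $\eta_*$ unless $|\sigma|\le2K/(b_0\eta\Lambda)$. The difference of two colliding rays therefore satisfies, near $\eta_*$,
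$$\frac{d\Delta\xi}{d\eta}=\Delta\sigma,\qquad \frac{d\Delta\sigma}{d\eta}=\beta_1\Delta\sigma+\beta_2\Delta\xi,\qquad \beta_1\ge\frac{b_0\Lambda}2,\quad |\beta_2|\le\frac{K'}{\eta}.$$
Since $\Delta\sigma$ is bounded, $|\Delta\sigma|\le2K'\sup|\Delta\xi|/(b_0\eta\Lambda)$, with the supremum taken over the layer. If $\Delta\xi\to0$, integration gives $\sup|\Delta\xi|\le\frac12\sup|\Delta\xi|$ for $\eta_1$ close enough to $\eta_*$. The two rays then coincide.

Now let a sequence of rays converge to a colliding one. Their maxima of $\eta$ tend to $\eta_*$. Any limit of their reversed outgoing branches ascends to $\eta_*$, and by (7.3) it has the same limit of $\xi$ as the original ray. It is therefore that ray, which proves continuity.

We label the rays entering $\mathcal S$ by points of the rectangle
$$\Sigma=\{0\le\theta\le\pi,\ |\alpha|\le\pi/2\},$$
where $\alpha$ is the angle from the inward normal. By fact 2, the sides $\theta=0,\pi$ are captured.

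Every ray from $\Sigma$ is captured or meets $\mathcal S$ again. Otherwise $\eta$ would be positive, eventually monotone and bounded away from $\eta_*$. The ray would accumulate on a ray of constant $\eta$ in $|\xi|\le\xi_*$, $x\le\delta$. Fact 1 excludes this for $\eta>0$, and for $\eta=0$ only the two poles are available.

Let $\Sigma_0$ be the set of rays that meet $\mathcal S$ again. Capture and transversal exit are open conditions, by fact 4 and the continuity just proved. Suppose that the exit is tangential. In one time direction from the contact $\eta$ decreases, and by facts 1 and 3 so does $x$, until the ray is captured. This must be the forward direction, since the ray came from $\mathcal S$. Neighbouring rays therefore exit near the contact point or not at all.

We conclude that *$\Sigma_0$ is compact, the exit data are continuous on it, and rays on its boundary relative to $\Sigma$ exit tangentially.* The exit angle lies in $(0,\pi)$, since rays through the poles are captured.

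## 8. Chaotic photon orbits

We call a ray *escaping* if it reaches $x>2\delta$ with $P>0$. This is an open condition, and by Section 3 such a ray goes to infinity.

*A ray directed radially outward at a point with $x\ge\delta$ escapes.* Indeed, (2.2) and $q_u\ge0$ give $d|\Pi|/du\le\sqrt C\,|q_\theta|$. Since $|q_\theta|\le\kappa/2$, we have on $\delta\le x\le2\delta$
$$\int|q_\theta|\,du\le\frac12\int_{1/2}^1h\,dh=\frac3{16},\qquad \ln\frac{\sqrt C}{\rho_{\max}}\le\frac43\int_1^2\frac{2-R}{R^2}\,dR<\ln2 .$$
Therefore
$$|\Pi|\le\tfrac38\sqrt C \tag{8.1}$$
throughout this zone, and $P$ cannot vanish.

It follows that $\theta$ is strictly monotone along any non-escaping excursion that starts from $\mathcal S$. Here $\theta$ is continued through the axis as a real variable. If the excursion never returns, then $\theta$ is unbounded, since otherwise it would accumulate on bounded radial rays.

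If the excursion does return, its return angle $\Theta$ depends continuously on the initial data, because a ray cannot touch $\mathcal S$ from outside. A tangential exit counts as an excursion of length zero. Thus the returning rays form a relatively open subset of $\Sigma_0$, and $|\Theta|\to\infty$ at its boundary.

We next construct a path of escaping rays. Follow the radial rays $(\theta,0)\in\Sigma$ from $\theta=\pi/2$ towards $\theta=0$. The first one collides and retraces its path, while the last one is captured. We stop at the first boundary point of $\Sigma_0$, where the exit is tangential.

Reversing the outgoing rays of this family gives a path in $\Sigma_0$ from $(\pi/2,0)$ to one of the sides $\alpha=\pm\pi/2$. Adding its equatorial reflection, we obtain a path $\mathcal L$ joining these two sides. All rays of $\mathcal L$ exit radially, so they escape.

For $N\ge1$, let $K_N\subset\Sigma_0$ be the compact set of rays that return with $\Theta$ in $[N\pi,(N+1)\pi]$ or in $[-N\pi,-(N-1)\pi]$. Reflections in the axis identify each of these intervals with $[0,\pi]$. This defines a continuous return map $\Psi:K_N\to\Sigma$. Unless it returns at a pole, a ray of $K_N$ crosses the axis exactly $N$ times.

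We say that a path *crosses* $\Sigma$ if it joins the sides $\theta=0$ and $\theta=\pi$.

*For each $N$, every path crossing $\Sigma$ has a subpath in $K_N$ whose image under $\Psi$ crosses $\Sigma$.* Indeed, the path meets $\mathcal L$, and its ends are captured. It thus has a piece in $\Sigma_0$ leading from a tangentially exiting ray to an escaping one. Along this piece $\Theta$ starts in $(0,\pi)$, varies continuously, and becomes unbounded at the first non-returning ray. It therefore sweeps out one of the two intervals defining $K_N$.

We now use the following theorem [15]. Let a continuous map take a compact subset $K$ of a rectangle into that rectangle. Suppose that every path joining two given opposite sides has a subpath in $K$ whose image joins the same sides. Then the map has a fixed point in $K$.

The hypothesis is preserved under composition, so every periodic sequence $(N_i)$ is realized by a periodic orbit of $\Psi$. By compactness of the sets $K_N$, every two-sided sequence is realized by some orbit. These orbits never return at a pole, since they would then be captured.

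So far collisions have been allowed. But a colliding ray retraces its previous excursion, so a collision between excursions $i$ and $i+1$ forces $N_i=N_{i+1}$. For $N\ne N'$, the compact set $\Psi(K_N)\cap K_{N'}$ therefore contains no colliding rays. Its rays stay uniformly away from $\eta_*$ and within $|\xi|\le\xi_*$, $x\le2\delta$. Hence bounded sequences with $N_i\neq N_{i+1}$ give genuine trapped rays, and periodic ones give closed rays.

The symbols $1,2,3$ alone give a compact invariant set of $\Psi$ that maps continuously onto a subshift of entropy $\ln2$. The return times are bounded, so the flow has positive topological entropy.

It remains to treat small $\rho\ne0$. Choose $\theta_0>0$ so that the strips $\theta\le2\theta_0$ and $\theta\ge\pi-2\theta_0$ of $\Sigma$ are captured. For $N=1,2,3$, let $K'_N$ be the part of $K_N$ mapped into $\theta_0\le\theta\le\pi-\theta_0$. These three sets are compact and disjoint.

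For small $d>0$ and $N\ne N'$, consider the points of $K'_{N'}$ at distance at most $d$ from $\Psi(K'_N)$. Their rays do not collide, and they cross $\mathcal S$ transversally. The three-dimensional geodesic flow is smooth, including at the axis. So the return map $\Psi_\rho$ for impact parameter $\rho$ is defined on these compact sets for small $|\rho|$, and tends uniformly to $\Psi$.

Take a path that joins the two strips and lies within distance $d$ of $\Psi(K'_N)$. By the crossing property it has a subpath in $K'_{N'}$ whose $\Psi_\rho$-image joins the strips and lies within distance $d$ of $\Psi(K'_{N'})$. Iteration and compactness give the same subshift as a factor of a compact invariant set of $\Psi_\rho$. This completes the proof of (B).

## 9. Shadow

Let $\delta>2$, and place an observer anywhere at $x>2\delta$. We trace rays back from the observer within the meridian plane, and call a direction bright if its ray reaches infinity and dark otherwise.

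The rays emitted radially from $\mathcal S$ reach the observer's radius at angles varying continuously from $0$ to $\pi$. One of them passes through the observer, so some direction of observation hits $\mathcal S$. Turn this direction towards the outward normal until the first ray that misses $\mathcal S$. That ray does not escape, so by (A) it approaches the closed meridional orbit.

The preceding rays follow this orbit for arbitrarily many turns. They cannot become radial afterwards: an outward radial ray escapes, and an inward one would have satisfied (8.1), whereas $p^2\le1/2$ on the orbit. Their angle of arrival at $\mathcal S$ is therefore unbounded. Thus an arc of the observer's sky defines a path crossing $\Sigma$.

By Section 8, this arc contains subarcs with disjoint interiors, one for each $N$, whose images under $\Psi$ cross $\Sigma$. The ends of each subarc are captured. An interior point is mapped to $\mathcal L$ and escapes. Neither of its two inner passages is a collision, since the ray does not retrace its path.

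Hence *the meridional section of the shadow has infinitely many components, separated by bright directions.* Nesting the subarcs also gives uncountably many directions whose rays remain forever in a compact regular region.

## 10. Conclusion and discussion

The ZV metrics with $\delta>1/2$ all possess a closed TTS and were placed in one optical type in [8]. Their trapped rays divide them into two classes.

| | $1/2<\delta\le2$ | $2<\delta\le\infty$ |
|---|---|---|
| Exterior trapped orbits for each $\lvert\rho\rvert<\rho_{\max}$ | one, hyperbolic | one, hyperbolic |
| Other trapped orbits | none | uncountably many |
| Closed rays in a meridian plane | one | infinitely many |

In the first class the trapped set is as simple as in Kerr, although the geodesic flow is non-integrable at $\delta=2$ [13]. In the second class the singularity repels light back through the closed TTS. A closed TTS therefore does not guarantee Kerr-like optics. If the source has an opaque surface at $r=M+m$, the additional rays are absorbed and (A) is again the complete description.

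Several questions remain open. For $\delta>2$ we have proved chaos only for small $|\rho|$, and we have not classified all the inner trapped rays. We have not estimated the widths of the bright gaps, so we make no claim that they can be observed. The range $\delta\le1/2$, which has no circular photon orbit, is not treated here.
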